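\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathcal{E}}

\title{When the ${\rm AdS_2}$ System Determines the Soliton System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when a soliton equation can be recovered from the two-dimensional
Einstein equation $R=-2$. We give one metric ansatz for which $R=-2$ holds if and
only if the KdV/mKdV/sine-Gordon equation holds after a time-dependent translation
of $x$. We then find a necessary and sufficient condition for an equivalence
without such a translation. For $u_t+f(u)u_x+u_{xxx}=0$, the condition holds
precisely when $f$ has degree two. It fails for the whole KdV hierarchy, however
many derivatives of $u$ the metric contains.
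\end{abstract}

\section{Introduction}

The inverse scattering method~\cite{GGKM} and the AKNS formulation~\cite{AKNS}
express a soliton equation as the flatness of an ${\rm sl}(2,\mathbb R)$
connection. Sasaki~\cite{Sasaki} interpreted this connection as the coframe and
connection form of a surface of curvature $-1$. Chern and Tenenblat~\cite{CT86}
turned this into the definition of an equation describing pseudo-spherical
surfaces, and many classifications have followed; see the survey~\cite{Freire}.
The same geometry appears in foliations of surfaces~\cite{CT81,Wu} and in motions
of curves~\cite{GP,Gurses}.

In that definition three 1-forms are prescribed, and their three structure
equations together give the soliton equation. The Einstein equation $R=-2$ is a
weaker requirement, because it involves the metric alone. Hayashi, Shigemoto and
Tsukioka~\cite{HST} studied this requirement and showed that it includes the
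KdV/mKdV/sine-Gordon equations. For mKdV and sine-Gordon they found a ``standard
form'', in which $R+2$ is a multiple of the soliton equation. For KdV they
obtained only the implication from KdV to $R=-2$, and they expected that a
coordinate transformation would bring this case to the standard form as well.

In this paper we prove the following.

i) There is one ansatz whose Einstein equation is equivalent to the
KdV/mKdV/sine-Gordon equations modulo $x\to x+\chi(t)$ (Theorem~\ref{unified}).
This gives the missing converse for KdV and for its hierarchy.

ii) A scalar equation has a standard form if and only if it has a zero-curvature
representation whose characteristic element is non-null and non-degenerate. This
element determines the metric (Theorem~\ref{criterion}). We solve the condition
for a class of evolution equations of arbitrary order (Theorem~\ref{normal}).

iii) Among the equations $u_t+f(u)u_x+u_{xxx}=0$, only the mKdV/Gardner equations
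have a standard form, and we find all their standard metrics
(Theorem~\ref{gardner}). The KdV, Sawada-Kotera and Kaup-Kupershmidt equations
have none, even in a much weaker sense (Theorem~\ref{nogo}). Thus the expectation
of~\cite{HST} is false, and the remaining freedom in i) cannot be removed by
choosing another metric.

The characteristic element and its differential equation are due to
Marvan~\cite{Marvan93} and Sakovich~\cite{Sakovich}. Marvan~\cite{Marvan02}
separated the nilpotent and semisimple cases to classify the representations of
second order equations. Jahnov\'a~\cite{Jahnova} proved that a representation can
be written in characteristic form. Igonin and Manno~\cite{IM1,IM2} described the
analytic representations of KdV of every order, and obtained order reductions for
equations of orders $3$, $5$ and $7$. Our Section~3.3 is a related reduction,
proved directly. These works concern connections. The question added here is when
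the metric alone determines the equation.

\section{Riemann geometric approach with a unified metric}

\subsection{Structure equations}

We treat both signatures. Let
\begin{equation}
g=\sigma_1^2+\epsilon\,\sigma_2^2,\qquad \epsilon=\pm1,\qquad
\sigma_1\wedge\sigma_2=J\,\dd x\wedge\dd t,\qquad J\ne0 .
\end{equation}
The connection form $\omega$ and the Gauss curvature $K=R/2$ are determined by
\begin{equation}
\dd\sigma_1=\epsilon\,\omega\wedge\sigma_2,\qquad
\dd\sigma_2=-\omega\wedge\sigma_1,\qquad
\dd\omega=-K\sigma_1\wedge\sigma_2 .
\label{str}
\end{equation}
The Einstein equation is $K=K_0$. The case $K_0=-1$ is the ${\rm AdS_2}$ system,
and we also allow $K_0=1$. For a frame
\begin{equation}
\sigma_1=s\,\dd x+p\,\dd t,\qquad \sigma_2=q\,\dd t,\qquad
\omega=\kappa\,\dd x+r\,\dd t,
\label{frame}
\end{equation}
Eq.(\ref{str}) reads
\begin{equation}
p_x-s_t=\epsilon\kappa q,\qquad r=\frac{q_x+\kappa p}{s},\qquad
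\kappa_t-r_x=Ksq .
\label{comp}
\end{equation}

\subsection{Unified metric}

Let $W(v)$ be a polynomial of degree one or two whose discriminant
$\Gamma=W'^2-2WW''$ is positive. For functions $v(x,t)$ and $b(x,t)$ with
$W(v)\,v_xb_x\neq0$, we take
\begin{equation}
g=\Gamma\left\{\Big(\frac{\dd v}{2W(v)}+2b\,\dd t\Big)^2
+\frac{b_x^2}{W(v)}\,\dd t^2\right\},\qquad \dd v=v_x\dd x+v_t\dd t .
\label{uni}
\end{equation}
This metric is Riemannian where $W>0$ and Lorentzian where $W<0$.

To find its curvature, put $\epsilon={\rm sign}\,W$, $\rho=\sqrt{\epsilon W}$ and
\begin{equation}
Q=\frac{v_t+b_{xx}+4Wb}{v_x}.
\end{equation}
The metric $g/\Gamma$ has $s=v_x/(2W)$, $p=v_t/(2W)+2b$ and $q=b_x/\rho$. The
first relation in Eq.(\ref{comp}) gives $\kappa=2\epsilon\rho$, so that
$\dd\kappa=W'\dd v/\rho$. Since $q_x=b_{xx}/\rho-W'sq$ and
$\kappa p=(v_t+4Wb)/\rho$, the second gives $r=\kappa Q-W'q$. Therefore
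\begin{align}
\kappa_t-r_x&=\frac{W'}{\rho}(v_t-v_xQ)-\kappa Q_x+W'q_x+W''v_xq\nonumber\\
&=-\kappa\,(Q_x+2W'b)-\Gamma sq .
\end{align}
Dividing by $sq$ and restoring the factor $\Gamma$, we obtain for Eq.(\ref{uni})
\begin{equation}
K+1=-\frac{4W^2}{\Gamma\,v_xb_x}\,\big(Q_x+2W'b\big).
\label{master}
\end{equation}
No field equation has been used. In Section~4 we choose $W$, $v$ and $b$ for each
soliton system.

\section{Condition for the Einstein equation to determine the soliton equation}

\subsection{Standard and exact metrics}

Write $u_{ij}=\partial_t^i\partial_x^ju$ and $u_j=u_{0j}$, and let $D_x,D_t$ be the
total derivatives. We consider an equation
\begin{equation}
P=u_{m0}-F=0,\qquad m\ge1,
\label{eqn}
\end{equation}
where $F$ depends on $x,t$ and finitely many $u_{ij}$ with $i<m$. We call these
variables internal. The sine-Gordon equation has this form after a linear change
of $(x,t)$.

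The internal variables and $w_{ij}=D_t^iD_x^jP$ are coordinates on the jet space.
Let $\cE$ be the set where all $w_{ij}$ vanish, and let $I$ be the ideal which they
generate. All functions are smooth, depend on finitely many coordinates, and are
defined near a point $z\in\cE$. The components of $g$ are arbitrary functions of
this kind, so they may contain $x$, $t$ and derivatives of $u$ of any order. In
particular, a coordinate transformation, even one depending on $u$, gives nothing
outside this class.

Put $E=K-K_0$. We say that $g$ \emph{describes} $P=0$ if $E\in I$. It is
\emph{standard} at $z$ if $E=\alpha P$ with $\alpha(z)\ne0$; this is the standard
form of~\cite{HST}. It is \emph{exact} at $z$ if
\begin{equation}
E\equiv\alpha P^k \pmod{I^{k+1}}\qquad
\mbox{for some $k\geq1$, with }\alpha(z)\neq0 .
\label{exact}
\end{equation}
The reason for this weaker condition is that the usual notions of equivalence
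imply it.

\begin{lemma}
Let $g$ describe $P=0$. Then $g$ is exact at some point in each of the following
cases.
\begin{itemize}
\item[(a)] $P$ is a differential consequence of $E$, that is,
$P=\sum M_{ij}D_t^iD_x^jE$.
\item[(b)] $m=1$, $F$ and $g$ are analytic, $g$ depends only on $x,t,u_0,u_1,\dots$,
and every local analytic solution of $E=0$ solves $P=0$.
\item[(c)] $F$ is polynomial, $g$ is rational, and $P=0$ is an irreducible
component of $E=0$ in the sense of differential algebra.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Modulo $I^2$ we have $E\equiv L(P)$, where $L$ is a linear differential
operator with coefficients on $\cE$. The hypothesis gives $ML=1$ on $\cE$. On an
open dense set both operators have locally constant order, and their principal
symbols multiply. Hence both have order zero, and $L$ does not vanish.

(b) The Gauss curvature is affine in the second derivatives of $g$ and quadratic
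in the first derivatives. The only second $t$-derivative in it is
$\partial_t^2g_{xx}$, and every product of two first $t$-derivatives contains
$\partial_tg_{xx}$; see Eq.(2.3) of~\cite{HST}. Put $i_0=2$ if $g_{xx}$ depends on
some $u_j$, and $i_0=1$ otherwise. Then
\[
E=\sum_{j\le j_0}a_j\,u_{i_0j}+E',
\]
where the $a_j$ depend only on $x,t,u_0,u_1,\dots$, and $E'$ contains only
$u_{ij}$ with $i<i_0$. If all $a_j$ vanish, then $i_0=1$, and $E\in I$ forces
$E=0$, contrary to the hypothesis. So we may assume $a_{j_0}\ne0$. If
$(i_0,j_0)=(1,0)$, then $E=a_0P$ and we are done.

Otherwise put $H=E/a_{j_0}$. At a point $(x,t)$ we may choose freely the $u_{ij}$
with $i<i_0$ or $j<j_0$. The derivatives of $H=0$ then determine the remaining
$u_{ij}$ in lexicographic order, and we get a formal solution. Both $P$ and the
derivatives of $H$ with respect to its highest order variables are functions of
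the free data. We choose the data so that $P$ and one of these derivatives are
non-zero. After a linear change of $(x,t)$, the equation $H=0$ has the
Cauchy-Kovalevskaya form. Truncating the formal Cauchy data at a high order, we
obtain an analytic solution with $P\ne0$, a contradiction.

(c) We use Ritt's low power theorem~\cite[Chap.~IV]{Kolchin}. For our $P$, it says
that $P=0$ is a component of a non-zero differential polynomial if and only if the
lowest degree part of that polynomial in the $w_{ij}$ is $\alpha w_{00}^k$ with
$k\ge1$. We apply it to the numerator of $E$.
\end{proof}

\subsection{Maurer-Cartan form and characteristic element}

Let $\mathfrak g$ be the simple Lie algebra with
\begin{equation}
[e_0,e_1]=e_2,\qquad [e_0,e_2]=-\epsilon e_1,\qquad [e_1,e_2]=K_0e_0 .
\label{alg}
\end{equation}
It is ${\rm so}(3)$ for $\epsilon=K_0=1$ and ${\rm sl}(2,\mathbb R)$ otherwise.
The basis is orthogonal for an invariant form, and $e_0,e_1,e_2$ have the squares
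$\epsilon K_0,1,\epsilon$. For a $\mathfrak g$-valued form $X\dd x+T\dd t$, put
\begin{equation}
\nabla_x=D_x+{\rm ad}X,\qquad \nabla_t=D_t+{\rm ad}T,\qquad
\Phi=D_tX-\nabla_xT .
\end{equation}
Then $[\nabla_t,\nabla_x]={\rm ad}\,\Phi$. For the form of a metric,
Eq.(\ref{str}) becomes
\begin{equation}
X\dd x+T\dd t=\omega e_0+\sigma_1e_1+\sigma_2e_2,\qquad \Phi=EJe_0 .
\label{cartan}
\end{equation}

A zero-curvature representation is a pair $X,T$ of functions of the internal
variables with $\Phi=0$ on $\cE$. Put $X_j=\partial X/\partial u_{m-1,j}$. Off
$\cE$ we have $\Phi=\sum_jX_jD_x^jP$. Integration by parts gives, for any function
$\varphi$,
\begin{equation}
\sum_jX_jD_x^j\varphi=C\varphi+\nabla_xY(\varphi),\qquad
C=\sum_j(-\nabla_x)^jX_j ,
\label{parts}
\end{equation}
with a linear differential operator $Y$ in $D_x$. The function $C$ is the
characteristic element~\cite{Marvan93,Sakovich}.

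\begin{theorem}\label{criterion}
For Eq.(\ref{eqn}) and $z\in\cE$, the following are equivalent.
\begin{itemize}
\item[(1)] There is a metric which is exact at $z$.
\item[(2)] There is a metric which is standard at $z$.
\item[(3)] There is a zero-curvature representation in ${\rm sl}(2,\mathbb R)$ or
${\rm so}(3)$ such that, at $z$, $\langle C,C\rangle\neq0$ and
$C,\nabla_xC,\nabla_tC$ are linearly independent.
\end{itemize}
An exact metric has $k=1$ and $C=\alpha Je_0$, and on $\cE$ it equals
\begin{equation}
g=K_0\,\frac{\langle C,C\rangle\langle\nabla C,\nabla C\rangle
-\langle C,\nabla C\rangle^2}{\langle C,C\rangle^2},\qquad
\nabla=\dd x\,\nabla_x+\dd t\,\nabla_t .
\label{canon}
\end{equation}
For $K_0=-1$, it is Riemannian if $C$ is elliptic and Lorentzian if $C$ is
hyperbolic.
\end{theorem}

\begin{proof}
Clearly (2) implies (1). Assume (1), and take the connection Eq.(\ref{cartan}).
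For an expression $Z=\sum Z_{ij}\varphi_{ij}$, linear in the derivatives of an
auxiliary function $\varphi$, define
\[
\Pi(Z)=\sum(-\nabla_t)^i(-\nabla_x)^jZ_{ij}.
\]
Then $\Pi(\nabla_xZ)=0$. The expression $\Pi(\nabla_tZ)$ is a sum of commutator
terms, each of which contains $\Phi$ or one of its derivatives.

Suppose that $k\geq2$, and let $\delta$ be the linearization in the direction
$\delta u=\varphi$. Since $\delta\Phi=\nabla_t\delta X-\nabla_x\delta T$ and
$\Phi\in I^k$, we have $\Pi(\delta\Phi)\in I^k$. On the other hand,
$\delta\Phi\equiv k\alpha JP^{k-1}(\delta P)\,e_0$ modulo $I^k$. In $\delta P$,
the only term with $m$ derivatives in $t$ is $\varphi_{m0}$. So the part of degree
$k-1$ of $\Pi(\delta\Phi)$ contains
\[
(-1)^mk(k-1)\,\alpha J\,w_{00}^{k-2}w_{m0}\,e_0 ,
\]
which no other term can cancel. This contradiction shows that $k=1$.

Now let $X,T$ denote the restrictions of the connection to $\cE$. Modulo $I^2$,
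the connection itself is $X+\xi$, $T+\tau$, where $\xi,\tau$ are linear in the
$w_{ij}$. The linear part of Eq.(\ref{cartan}) is
\[
\sum_jX_jw_{0j}+\nabla_t\xi-\nabla_x\tau=\alpha Jw_{00}\,e_0 ,
\]
with the flat connection on $\cE$. Applying $\Pi$, with $w$ in the role of
$\varphi$, gives $C=\alpha Je_0$. Since
$\nabla e_0=\epsilon\sigma_2e_1-\sigma_1e_2$ and $J\neq0$, we obtain (3) and
Eq.(\ref{canon}). The statement on the signature follows from Eq.(\ref{alg}).

Assume (3). Replace $T$ by $T+Y(P)$. By Eq.(\ref{parts}), the curvature becomes
$\Phi=CP$ identically; this is the characteristic form, as in~\cite{Jahnova}. As
$C$ is non-null, a local gauge transformation makes $C=ce_0$ with $c\neq0$, for
suitable $\epsilon$ and $K_0$. Define $\omega,\sigma_1,\sigma_2$ as the components
of the connection. The independence in (3) gives $J\neq0$. The $e_1$ and $e_2$
components of $\Phi$ vanish identically, so $\omega$ is the Levi-Civita form of
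$\sigma_1^2+\epsilon\sigma_2^2$. The $e_0$ component gives $E=cP/J$, which is (2).
\end{proof}

\subsection{Evolution equations}

We solve this condition for
\begin{equation}
u_t=F=u_n+G(x,t,u_0,\dots,u_{n-1}),\qquad
\frac{\partial^2G}{\partial u_j\partial u_k}=0\quad(j+k>n-2),
\label{class}
\end{equation}
with any $n\geq2$. A constant coefficient of $u_n$ can be absorbed by rescaling or
reversing $t$. We write $D=D_x$.

\begin{theorem}\label{normal}
Let $g$ be exact at $z$ for Eq.(\ref{class}). Near each point of an open dense
subset of a neighborhood of $z$ in $\cE$, after replacing $(g,K_0)$ by $(-g,-K_0)$
if necessary, $g$ has a frame Eq.(\ref{frame}) in which $s\ne0$ depends only on
$(x,t)$ and
\begin{equation}
\kappa=c(x,t)\,u+a(x,t),\qquad c\neq0 .
\label{kap}
\end{equation}
The functions $p$ and $q\neq0$ of $x,t,u_0,u_1,\dots$ satisfy
\begin{align}
Dp&=s_t+\epsilon\kappa q,\label{n1}\\
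cF+c_tu+a_t&=D\Big(\frac{Dq+\kappa p}{s}\Big)+K_0sq .\label{n2}
\end{align}
They are polynomial in the $u_j$ if $F$ is. Conversely, any such data give a
standard metric, with $E=cP/(sq)$.
\end{theorem}

\begin{proof}
The converse follows at once from Eq.(\ref{comp}). For the direct statement we
work on $\cE$, where $C=ce_0$ with a non-vanishing function $c$ by
Theorem~\ref{criterion}. Write $\nabla=\nabla_x$, $F_k=\partial F/\partial u_k$
and $\varphi_j=D^j\varphi$, and let $D_t\varphi=\sum F_k\varphi_k$. Then
$\delta=\sum\varphi_j\,\partial/\partial u_j$ commutes with $D$ and $D_t$.

By Eq.(\ref{parts}), $\delta X=C\varphi+\nabla Y$. Put
$\hat\delta Z=\delta Z+[Y,Z]$ and $\Theta=\delta T-\nabla_tY$. Direct substitution
gives
\begin{equation}
\hat\delta\nabla Z=\nabla\hat\delta Z+\varphi[C,Z],\qquad
\hat\delta\nabla_tZ=\nabla_t\hat\delta Z+[\Theta,Z].
\label{comm}
\end{equation}
The linearized zero-curvature equation is $\nabla\Theta=\nabla_t(C\varphi)$.
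Comparing the coefficients of the $\varphi_i$, we find
$\Theta=\sum_{i<n}\Theta_i\varphi_i$ with
\begin{equation}
\Theta_{n-1}=C,\qquad \Theta_{i-1}=F_iC-\nabla\Theta_i,
\label{theta}
\end{equation}
and the known equation~\cite{Marvan93,Sakovich}
\begin{equation}
\nabla_tC+\sum_k(-\nabla)^k(F_kC)=0 .
\label{adj}
\end{equation}

\emph{Step 1. On no open set is there a $Z\ne0$ with $\nabla Z=\beta Z$, where
$\beta$ is a scalar function.} Suppose that there is one. Applying $\hat\delta$
gives
\[
(\nabla-\beta)\hat\delta Z+\varphi[C,Z]\equiv0\pmod{Z}.
\]
Comparing the coefficients of the $\varphi_j$ from the highest $j$ downwards, we
find $\hat\delta Z\equiv0$, and then $[C,Z]\equiv0$. So $C$ lies in the normalizer
of the line $\mathbb RZ$. This normalizer is preserved by $\nabla$, because the
line is. By Eq.(\ref{adj}) it contains $C$, $\nabla C$ and $\nabla_tC$. It is a
proper subspace since $\mathfrak g$ is simple. This contradicts
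Theorem~\ref{criterion}.

\emph{Step 2. We have $\hat\delta C=0$.} Otherwise, on some open set,
$\Lambda=\hat\delta C=\sum_{j\le N}\Lambda_j\varphi_j$ with $N\geq0$ and
$\Lambda_N\neq0$. Apply $\hat\delta$ to Eq.(\ref{adj}). Besides
\begin{equation}
\nabla_t\Lambda+\sum_k(-\nabla)^k(F_k\Lambda),
\label{lam}
\end{equation}
three kinds of terms appear, and each has order at most $n-2$ in $\varphi$.
\begin{itemize}
\item The term $[\Theta,C]$, because $[\Theta_{n-1},C]=0$.
\item The terms $(-\nabla)^k((\delta F_k)C)$, by the condition in Eq.(\ref{class}).
\item The terms $\pm\nabla^{k-1-i}(\varphi[C,\nabla^i(F_kC)])$ coming from
Eq.(\ref{comm}), because they vanish for $i=0$.
\end{itemize}
Hence the coefficients of $\varphi_{N+n}$ and $\varphi_{N+n-1}$ in Eq.(\ref{lam})
vanish. The first is $(1+(-1)^n)\Lambda_N$, so $n$ is odd. The second is then
$-n\nabla\Lambda_N+2F_{n-1}\Lambda_N$. This contradicts Step~1.

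\emph{Step 3. The frame.} Suppose that $g_{xx}$ vanishes on an open set. Then
$\epsilon=-1$, and on a smaller open set $X$ is a combination of $e_0$ and
$Z=e_1\pm e_2$. Thus $\nabla Z$ is proportional to $Z$, which Step~1 excludes. So
$g_{xx}\neq0$ on an open dense set, and we may assume $g_{xx}>0$. We choose the
frame Eq.(\ref{frame}), in which $X=\kappa e_0+se_1$.

Step~2 says that $(\delta c)e_0+c[Y,e_0]=0$. Hence $\delta c=0$ and $Y=ye_0$ with a
scalar $y$. Then
\[
(\delta\kappa)e_0+(\delta s)e_1=\delta X=(c\varphi+Dy)e_0-sy\,e_2 .
\]
So $y=0$, $\delta s=0$ and $\delta\kappa=c\varphi$. This proves Eq.(\ref{kap}), and
Eq.(\ref{comp}) gives Eqs.(\ref{n1}) and (\ref{n2}).

Finally, $Y=0$ gives $\delta T=\Theta$. If $F$ is polynomial in the $u_j$, then so
is every $\partial T/\partial u_i=\Theta_i$ by Eq.(\ref{theta}). Hence $T$ is
locally polynomial, and so are its components $p$ and $q$.
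\end{proof}

\section{KdV/mKdV/sine-Gordon equations from the AdS$_{\bm2}$ equation}

\subsection{Unified converse}

Let $\lambda$ be a constant for which $\Gamma>0$. For the sine-Gordon equation
$P=u_{xt}-\sin u$, we put
\begin{equation}
v=\frac{u_x}{2},\qquad W=v^2-\lambda,\qquad b=\frac{\sin u}{8\lambda}.
\label{sg}
\end{equation}
Then $Q=P/u_{xx}+\cos u/(4\lambda)$ and $2W'b=u_x\sin u/(4\lambda)$. Therefore
$Q_x+2W'b=\partial_x(P/u_{xx})$.

Next let $P=u_t+f(u)u_x+u_{xxx}$, where $f$ has degree one or two. This covers KdV
($f=6u$), mKdV ($f=\pm6u^2$) and the Gardner equation. We put
\begin{equation}
v=u,\qquad W=\frac{f(u)}{6}-\lambda,\qquad b=u_x .
\label{gk}
\end{equation}
Then $Q=P/u_x+4W-f$, and $f'=6W'$ gives $Q_x+2W'b=\partial_x(P/u_x)$.

Each flow of the KdV hierarchy has the Lenard form
\[
P=u_t-\Big\{\frac12B_{xxx}+2(u-\lambda)B_x+u_xB\Big\},
\]
with a differential polynomial $B$ which depends on $\lambda$. We put
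\begin{equation}
v=u,\qquad W=u-\lambda,\qquad b=-\frac{B_x}{2}.
\label{hier}
\end{equation}
Then $Q=P/u_x+B$, and again $Q_x+2W'b=\partial_x(P/u_x)$.

By Eq.(\ref{master}), $K=-1$ holds on a rectangle if and only if $P=h(t)u_{xx}$ in
the first case, or $P=h(t)u_x$ in the other two, for some function $h$. The
substitution $\tilde u(x,t)=u(x-\chi(t),t)$ with $\chi'=h$ removes precisely this
term. We have proved the following.

\begin{theorem}\label{unified}
Take the metric Eq.(\ref{uni}) with the data Eq.(\ref{sg}), Eq.(\ref{gk}) or
Eq.(\ref{hier}), for a smooth function $u$ on a rectangle where $Wv_xb_x\neq0$.
Then $R=-2$ if and only if $u(x-\chi(t),t)$ solves the corresponding soliton
equation for some function $\chi(t)$.
\end{theorem}

The metric of $\tilde u$ is the pull-back of the metric of $u$ by the translation.
So the ambiguity is only the coordinate freedom which preserves the ansatz.

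\subsection{mKdV and Gardner equations}

We now ask for which smooth $f$ this ambiguity can be avoided.

\begin{theorem}\label{gardner}
The equation $P=u_t+f(u)u_x+u_{xxx}=0$ has an exact metric if and only if $f$ is a
polynomial of degree exactly two on some interval. Near generic points of $\cE$,
every exact metric coincides on $\cE$ with
\begin{equation}
g=\mu\left\{\Big(\dd x+\Big(K_0\mu-f+\frac{f'^2}{3f''}\Big)\dd t\Big)^2
+\frac{f''}{3}\,u_x^2\,\dd t^2\right\}
\label{gm}
\end{equation}
for a constant $\mu\ne0$. This metric is standard where $u_x\ne0$, with
$K-K_0=-P/(\mu u_x)$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{normal} with $F=-u_3-fu_1$. If $q$ has order $l\geq1$, then
$p$ has order at most $l-1$ by Eq.(\ref{n1}), and the right side of Eq.(\ref{n2})
has order $l+2$. If $q$ contains no derivative of $u$, that side has order at most
two. Therefore $l=1$, and the coefficient of $u_3$ gives
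\[
q=-cs\,u_1+q_0(x,t,u),\qquad p=p(x,t,u).
\]
The coefficient of $u_2$ in Eq.(\ref{n2}) gives $c\,q_{0,u}=(c^2s)_x$, so
$q_{0,uu}=0$. Eq.(\ref{n1}) splits into
\[
p_u=-\epsilon cs\kappa,\qquad p_x=s_t+\epsilon\kappa q_0 .
\]
Their compatibility condition is $-(cs\kappa)_x=cq_0+\kappa q_{0,u}$.
Differentiating it in $u$ gives $-(c^2s)_x=2c\,q_{0,u}$. Hence
\[
(c^2s)_x=0,\qquad q_0=-\frac{(csa)_x}{c},\qquad
p=-\frac{\epsilon}{2}s\kappa^2+p_0(x,t).
\]
The coefficient of $u_1$ in Eq.(\ref{n2}) now gives
\begin{equation}
f(u)=\frac32\epsilon\kappa^2+K_0s^2-\frac{p_0}{s}-\frac{c_{xx}}{c}.
\label{fq}
\end{equation}
Thus $f''=3\epsilon c^2\neq0$ and $f'=3\epsilon c\kappa$. Since $f$ does not depend
on $(x,t)$, it is quadratic, and $c$ and $a$ are constants. It follows that $s_x=0$
and $q_0=0$. Eq.(\ref{fq}) then gives $p_{0,x}=0$, so $s_t=p_x=0$, and $s$ and
$p_0$ are constants. The terms of Eq.(\ref{n2}) without derivatives of $u$ vanish,
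so Eqs.(\ref{n1}) and (\ref{n2}) are fully satisfied.

We have found $p/s=K_0s^2-f+f'^2/(3f'')$ and $\epsilon q^2=s^2f''u_x^2/3$. This is
Eq.(\ref{gm}) with $\mu=s^2$. The replacement $(g,K_0)\to(-g,-K_0)$ gives negative
$\mu$. The converse part of Theorem~\ref{normal} gives the curvature.
\end{proof}

For $f=6u^2$, $K_0=-1$ and $\mu=4$, Eq.(\ref{gm}) is the metric (4.7)
of~\cite{HST}; their Eq.(4.8) has a different numerical factor. Metrics of this
type are familiar from~\cite{CT81,Gurses}. What the theorem adds is that there are
no others, at any order. The focusing equation requires a definite metric, and the
defocusing equation requires a Lorentzian one.

\subsection{KdV equation}

Eq.(\ref{gm}) diverges in the KdV limit $f''\to0$, and Theorem~\ref{gardner}
already excludes KdV itself. The obstruction extends to every order. We give $u_j$
the weight $j+2$, and functions of $(x,t)$ the weight zero.

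\begin{theorem}\label{nogo}
Let $n\ge2$, and let $G$ be a polynomial in $u_0,\dots,u_{n-1}$ of weight at most
$n+2$, whose coefficients may depend on $(x,t)$. Then $u_t=u_n+G$ has no exact
metric, for either signature and either sign of $K_0$.
\end{theorem}

\begin{proof}
A monomial containing $u_ju_k$ has weight at least $j+k+4$, so Eq.(\ref{class})
holds. Suppose that an exact metric exists. By Theorem~\ref{normal}, $p$ and
$q\neq0$ are polynomials. Let $\hat p,\hat q$ be their parts of highest weight, and
let $\nu$ be the weight of $\hat q$. The operator
$D_0=\sum u_{j+1}\partial/\partial u_j$ raises the weight by one. It is injective on
polynomials without constant term, and it preserves their degree.

Eq.(\ref{n1}) gives $D_0\hat p=\epsilon cu\hat q$. So $\hat p$ is non-zero of weight
$\nu+1$, and it has no constant term. On the right side of Eq.(\ref{n2}), the terms
linear in $q$ have weight at most $\nu+2$. The part of highest weight is therefore
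\[
\frac{c}{s}\,D_0(u\hat p),
\]
which is non-zero of weight $\nu+4$. All its monomials have degree at least two.
But the part of highest weight on the left side contains the linear monomial
$cu_n$. This is a contradiction.
\end{proof}

The theorem applies to all flows of order at least three in the KdV, Sawada-Kotera
and Kaup-Kupershmidt hierarchies, and to the Kawahara equation. Together with the
Lemma, it gives the following for any metric which describes KdV.
\begin{itemize}
\item KdV is not a differential consequence of $K=K_0$. In particular, no
coordinate transformation gives the standard form.
\item If the metric is analytic and contains no $t$-derivative of $u$, then $K=K_0$
has real analytic solutions which do not solve KdV.
\item If the metric is rational, then KdV is not an irreducible component of
$K=K_0$.
\end{itemize}

For comparison, Eq.(\ref{uni}) gives for $P=u_t+6uu_x+u_{xxx}$
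\begin{align}
g&=\Big(\frac{\dd u}{2(u-\lambda)}+2u_x\dd t\Big)^2
+\frac{u_{xx}^2}{u-\lambda}\,\dd t^2,\\
K+1&=-\frac{4(u-\lambda)^2}{u_xu_{xx}}\;\partial_x\Big(\frac{P}{u_x}\Big).
\end{align}
Here $K+1$ is a first order operator applied to $P$. By Theorem~\ref{nogo}, no
non-zero operator of lower order can occur for any metric.

\section{Summary and discussions}

We have shown that one ${\rm AdS_2}$ ansatz determines the KdV/mKdV/sine-Gordon
equations up to a time-dependent translation. Whether a metric can determine an
equation without any ambiguity is decided by the characteristic element. An
elliptic element gives the hyperbolic plane, and a hyperbolic element gives the
Lorentzian ${\rm AdS_2}$. For the usual Lax pair of KdV the element is nilpotent,
so it lies on the light cone and Eq.(\ref{canon}) is undefined.
Theorem~\ref{nogo} shows that no other representation avoids the obstruction.

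Eq.(\ref{canon}) pulls back the metric of a quadric in the Lie algebra, an idea
familiar from soliton surfaces~\cite{CFG}. By Theorem~\ref{criterion}, the
normalized characteristic element is the only map to the quadric, up to sign,
which can make the Einstein equation exact.

The obstruction for KdV is special to two dimensions. In three-dimensional gravity
with negative cosmological constant, suitable boundary conditions reduce the field
equations to the KdV, Gardner and AKNS hierarchies~\cite{PTT,OP,CCLP}.

Our results are local and assume $K_0\ne0$. For metrics containing $t$-derivatives
of $u$, we have excluded equivalence with KdV in the senses (a) and (c) of the
Lemma, but we have not constructed real solutions of $K=K_0$ outside KdV in
general. It also remains to solve the condition of Theorem~\ref{criterion}
explicitly beyond the class Eq.(\ref{class}).

\begin{thebibliography}{99}
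\bibitem{GGKM} C.S. Gardner, J.M. Greene, M.D. Kruskal and R.M. Miura,
Phys. Rev. Lett. {\bf 19} (1967) 1095.
\bibitem{AKNS} M.J. Ablowitz, D.J. Kaup, A.C. Newell and H. Segur,
Phys. Rev. Lett. {\bf 31} (1973) 125.
\bibitem{Sasaki} R. Sasaki, Nucl. Phys. B {\bf 154} (1979) 343.
\bibitem{CT86} S.S. Chern and K. Tenenblat, Stud. Appl. Math. {\bf 74} (1986) 55.
\bibitem{Freire} I.L. Freire, ``A look on equations describing pseudospherical
surfaces'', arXiv:2506.23890.
\bibitem{CT81} S.S. Chern and K. Tenenblat, J. Diff. Geom. {\bf 16} (1981) 347.
\bibitem{Wu} H. Wu, ``Foliations on constant curvature surfaces and nonlinear
partial differential equations'', Houston J. Math. {\bf 24} (1998), no.~1, and the
work of Tian on KdV and sine-Gordon cited there.
\bibitem{GP} R.E. Goldstein and D.M. Petrich, Phys. Rev. Lett. {\bf 67} (1991) 3203.
\bibitem{Gurses} M. G\"urses, ``Motion of curves on two dimensional surfaces and
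soliton equations'', arXiv:solv-int/9803001.
\bibitem{HST} M. Hayashi, K. Shigemoto and T. Tsukioka, ``The unified soliton
system as the ${\rm AdS_2}$ system'', arXiv:1906.10796.
\bibitem{Marvan93} M. Marvan, in {\it Differential Geometry and Its Applications}
(Silesian University, Opava, 1993) 103.
\bibitem{Sakovich} S.Yu. Sakovich, J. Phys. A {\bf 28} (1995) 2861.
\bibitem{Marvan02} M. Marvan, ``Scalar second order evolution equations possessing
an irreducible ${\rm sl}_2$-valued zero curvature representation'',
arXiv:nlin/0203043.
\bibitem{Jahnova} J. Jahnov\'a, ``On the characteristic form of
$\mathfrak g$-valued zero-curvature representations'', arXiv:2508.01224.
\bibitem{IM1} S. Igonin and G. Manno, ``Lie algebras responsible for
zero-curvature representations of scalar evolution equations'', arXiv:1303.3575.
\bibitem{IM2} S. Igonin and G. Manno, ``On Lie algebras responsible for
integrability of (1+1)-dimensional scalar evolution PDEs'', arXiv:1810.09280.
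\bibitem{Kolchin} E.R. Kolchin, {\it Differential Algebra and Algebraic Groups}
(Academic Press, New York, 1973).
\bibitem{CFG} \"O. Ceyhan, A.S. Fokas and M. G\"urses,
J. Math. Phys. {\bf 41} (2000) 2251.
\bibitem{PTT} A. P\'erez, D. Tempo and R. Troncoso, JHEP {\bf 06} (2016) 103.
\bibitem{OP} E. Ojeda and A. P\'erez, ``Boundary conditions for General Relativity
in three-dimensional spacetimes, integrable systems and the KdV/mKdV
hierarchies'', arXiv:1906.11226.
\bibitem{CCLP} M. C\'ardenas, F. Correa, K. Lara and M. Pino, ``Integrable systems
and spacetime dynamics'', arXiv:2104.09676.
\end{thebibliography}

\end{document}
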